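\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Zt}{\Z/2\Z}
\newcommand{\TR}{T_{\R}}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\title[Real bordism and real loci]{Real bordism and the cohomology of fixed point sets of anti-symplectic involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Hamiltonian torus manifold with a compatible anti-symplectic involution and real locus $X$. Biss, Guillemin and Holm decomposed the mod 2 equivariant cohomology of $X$ and showed that $X$ is equivariantly formal. We prove these theorems in every Real-oriented cohomology theory, and we determine the equivariant cohomology ring of $X$ from the one-skeleton with no restriction on fixed points or weights. For any compact connected group, we show that the mod 2 Kirwan map of the real locus is onto if the stabilizers on the real zero level have odd order. For tori and regular levels this condition is also necessary. The main tool is an Atiyah--Bott lemma in Real bordism that allows even weights.
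\end{abstract}

\maketitle

\section{Introduction}

Duistermaat showed in \cite{duis} that the Morse theory of a moment map passes to the real points. Let $M$ be a compact symplectic manifold with a Hamiltonian action of an $n$-torus $T$, and let $\sigma$ be an anti-symplectic involution with $\sigma\circ t=t^{-1}\circ\sigma$ for $t\in T$. The group $\TR=\{t\in T\mid t^2=1\}$ acts on the \emph{real locus} $X=M^\sigma$. Let $F_1,\dots,F_\ell$ be the $\sigma$-orbits of components of $M^T$, so that $F_i$ is one component or a pair exchanged by $\sigma$. Let $2k_i$ be the index at $F_i$ of a generic component of the moment map $\Phi$. Then
\begin{equation}
H^*(X)\cong\bigoplus_i H^{*-k_i}(F_i^\sigma).
\end{equation}
Throughout, $H^*$ has $\Zt$ coefficients. The first two theorems of Biss, Guillemin and Holm \cite{BGH} lift this to
\begin{equation}\label{bgh}
H^*_{\TR}(X)\cong\bigoplus_i H^{*-k_i}_{\TR}(F_i^\sigma)\cong H^*(X)[x_1,\dots,x_n].
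\end{equation}
They also compute the ring structure when $M^T$ is finite, the one-skeleton has dimension at most four, and the weights satisfy certain conditions mod 2.

For $M$ without its involution, Bai and Pomerleano \cite{BP} have since proved equivariant formality in all complex-oriented theories. Pomerleano and Teleman \cite{PT} split $M$ over complex bordism and proved Kirwan surjectivity over $\Z$ for free quotients. For $X$, Kirwan surjectivity has been known under hypotheses that exclude even weights \cite{GH,BH}.

The first of our four main theorems contains both \eqref{bgh} and the splitting of \cite{PT} for tori. Let $C_2=\{1,\sigma\}$, and let $\rho$ be $\C$ with its conjugation. We grade $C_2$-equivariant cohomology by the degrees $\star=j+m\rho$. Let $R=MU_{\R}$ be the Real bordism spectrum. A theory $h$ is \emph{Real-oriented} if it is represented by a module over $R$, up to homotopy. Examples are $R$, Atiyah's $KR$-theory, Bredon cohomology with constant coefficients $\Z$, any complex-oriented theory of the underlying space, and
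$$
\bH^{j+m\rho}(B)=H^{j+m}(B^\sigma).
$$
Put $M_T=M\times_T(S^\infty)^n$, with $\sigma$ acting on $S^\infty\subset\C^\infty$ by conjugation, and put $h_T^\star(M)=h^\star(M_T)$. Power series are understood in the graded sense, with $x_i$ of degree $\rho$.

\begin{THM}\label{A}
For every Real-oriented theory $h$ there are isomorphisms of modules over the ring $R^\star(pt)[[x_1,\dots,x_n]]$, natural in $h$,
$$
h_T^\star(M)\cong\bigoplus_i h^{\star-k_i\rho}(F_i)[[x_1,\dots,x_n]]\cong h^\star(M)[[x_1,\dots,x_n]].
$$
Setting the $x_i$ equal to zero corresponds to restriction to $M$.
\end{THM}

The case $h=\bH$ is \eqref{bgh}. The proof shows that the Morse filtration of $M$ is perfect for $h$. This range of coefficients is optimal: if a commutative multiplicative theory makes the cell filtration of every $\C P^m$ perfect, then the generator on $\C P^1$ extends to $\C P^\infty$, and the theory is Real-oriented \cite[Theorem 2.25]{HK}.

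The second theorem concerns the ring structure. Let $\theta:R\to\bH$ be the orientation of $\bH$, let $\mathfrak m$ be the kernel of $\theta:R^\star(pt)\to\Zt$, and let $I=(x_1,\dots,x_n)$.

\begin{THM}\label{B}
The restriction $R_T^\star(M)\to R_T^\star(M^T)$ is injective. Its image $\Lambda$ is the intersection of the images of the rings $R^\star_T(M^H)$, where $H$ runs over the subtori of codimension one. For every $m$, the map $\theta$ induces a ring isomorphism
$$
\Lambda/(\mathfrak m+I^m)\Lambda\cong H^*_{\TR}(X)/I^mH^*_{\TR}(X).
$$
\end{THM}

So the one-skeleton always determines the ring $H^*_{\TR}(X)$. Corollary~\ref{gkm} makes this explicit for GKM manifolds, with no condition mod 2. In that special case another description follows by combining the theory of conjugation spaces \cite{HHP} with Zoller's integral computations \cite{Zo}. A GKM theorem in Morava $K$-theory appears in \cite{BP}.

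The third theorem extends formality to arbitrary groups and quotients. Let $G$ be a compact connected Lie group with an automorphism $\phi$, $\phi^2=1$, and put $K=G^\phi$. Let $M$ be a connected Hamiltonian $G$-manifold with proper moment map $\Phi$, and let $\sigma$ be an anti-symplectic involution with
\begin{equation}\label{compat}
\sigma\circ g=\phi(g)\circ\sigma,\qquad \Phi\circ\sigma=-\phi^*\circ\Phi .
\end{equation}
Put $M_0=\Phi^{-1}(0)$ and $X_0=X\cap M_0$.

\begin{THM}\label{C}
If every point of $X_0$ has a stabilizer in $K$ of finite odd order, then the real Kirwan map
$$
H^*_K(X)\to H^*_K(X_0)=H^*(X_0/K)
$$
is onto. In particular, it is onto whenever $K$ acts freely on $X_0$.
\end{THM}

Applied to the diagonal action of $T$ on $M\times\C^n$, at a level where the quotient is $M$, this gives back the formality statement in \eqref{bgh}. Goldin and Holm \cite{GH} proved Theorem~\ref{C} for tori acting freely on $M_0$, assuming that $X$ has no \emph{$2$-torsion points}. That assumption excludes, for instance, the generic coadjoint orbits of type $B$. Baird and Heydari \cite{BH} treated nonabelian groups, assuming that the action is \emph{$2$-primitive} and that $(G,\phi)$ has the \emph{free extension property}. Under those hypotheses they obtain the stronger conclusion that $|\Phi|^2$ is equivariantly perfect on $X$. Theorem~\ref{C} needs none of these hypotheses, and it assumes nothing about the non-real points of $M_0$.

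The last theorem shows that, for tori, the remaining hypothesis cannot be weakened.

\begin{THM}\label{D}
Suppose that $M$ is compact, that $G=T$ is a torus with $\phi(t)=t^{-1}$, and that $T$ has finite stabilizers on $X_0$. Then the real Kirwan map is onto if and only if $\TR$ acts freely on $X_0$.
\end{THM}

We do not obtain such a criterion for general $(G,\phi)$. In Section~\ref{sharp} we do determine the pairs $(G,\phi)$ whose real loci are always equivariantly formal.

We end with a comment on even weights. Let the circle act on $\C P^1$ with weight two. Then $\TR$ acts trivially on $\R P^1$, and the mod 2 Euler classes at the poles vanish. The Atiyah--Bott argument \cite{AB} therefore fails on the real locus. In Real bordism the Euler class is the $2$-series $[2](x)$. Although $\theta$ kills each of its coefficients, we will see that it is not a zero divisor. So we run the Morse theory in $R$, and apply $\theta$ only at the end.

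The strategy of running the Atiyah--Bott argument in a generalized theory and then returning to ordinary cohomology is due to Pomerleano and Teleman \cite{PT}, following work of Harada and Landweber in $K$-theory \cite{HL}. Their Morava $K$-theories do not see the involution. The new ingredients here are the finiteness statement of Section~\ref{finite}, the Real Atiyah--Bott lemma that it yields, and the passage to the real locus in Section~\ref{kirwan}.

\section{A finiteness theorem}\label{finite}

Cohomology is unreduced for spaces and reduced for spectra. A \emph{Real vector bundle} over a $C_2$-space is a complex vector bundle with an antilinear lift of the involution. We use three facts about $R$, due to Landweber, Araki and Hu--Kriz; see \cite[\S2 and Theorem 4.11]{HK} and \cite[\S3.1]{HM}.

\begin{enumerate}
\item[(R1)] A Real bundle $\nu$ of rank $k$ has a Thom class and an Euler class $e(\nu)$, both of degree $k\rho$. The Thom isomorphism and the projective bundle theorem hold. For line bundles, $e(\lambda\otimes\lambda')=e(\lambda)+_Le(\lambda')$, where $+_L$ is a formal group law over $L=\bigoplus_mR^{m\rho}(pt)$.
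\item[(R2)] Forgetting the involution identifies $L$ with the Lazard ring $MU^{2*}(pt)=\Z[t_1,t_2,\dots]$, and $+_L$ with the universal law. Moreover, $R^{1+m\rho}(pt)=0$ for all $m$.
\item[(R3)] The geometric fixed points of $R$ are $MO$. Thus $R^\star(B)[a^{-1}]=MO^*(B^\sigma)[a^{\pm1}]$ for a finite $C_2$-complex $B$, where $a\in R^{\rho-1}(pt)$ is the Euler class of the sign representation. The Thom class of $\nu$ corresponds to that of the real bundle $\nu^\sigma$.
\end{enumerate}
Composing with Thom's map $MO^*\to H^*$ gives the multiplicative transformation
$$
\theta:R^{j+m\rho}(B)\to H^{j+m}(B^\sigma),\qquad\theta(a)=1.
$$
It preserves Thom classes, and hence Gysin maps. For a finite $C_2$-spectrum $Y$, define the $L$-module
$$
W^j(Y)=\bigoplus_m R^{j+m\rho}(Y).
$$

\begin{prop}\label{coh}
For every finite $C_2$-spectrum $Y$ and every $j$, the $L$-module $W^j(Y)$ is finitely presented.
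\end{prop}

\begin{proof}
The ring $L$ is coherent, so finitely presented modules are closed under kernels, cokernels and extensions. In particular, the middle term of a five-term exact sequence is finitely presented if the other four are. It is therefore enough to treat $Y=C_{2+}$ and $Y=S^0$.

The module $V^j=W^j(C_{2+})$ is $L$ or $0$. Write $W^j=W^j(S^0)$. The cofibre sequence $C_{2+}\to S^0\to S^{\rho-1}$ gives an exact sequence
$$
V^{j-1}\to W^{j+1}\to W^j\to V^j\to W^{j+2}\to W^{j+1}\to V^{j+1}.
$$
By the last five terms, if $W^j$ and $W^{j+1}$ are finitely presented, then so is $W^{j+2}$. By the first five, if $W^{j+1}$ and $W^{j+2}$ are, then so is $W^j$. Since $W^0=L$ and $W^1=0$ by (R2), induction in both directions finishes the proof.
\end{proof}

Let $[k](x)$ be the $k$-series of $+_L$. The next proof uses an elementary form of Landweber's filtration theorem \cite{La}.

\begin{lemma}\label{alg}
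Let $W$ be a finitely presented $L$-module, $y$ a nilpotent endomorphism of $W$, and $k\ne0$ an integer. Put $e=[k](x)+_Ly$. There is a $d$ such that, for every $m$, the kernel of $e$ on $W[x]/(x^{m+d})$ maps to zero in $W[x]/(x^m)$.
\end{lemma}

\begin{proof}
Suppose the conclusion holds for a $y$-stable submodule $W'$ and for $W/W'$, with constants $d'$ and $d''$. If $eu=0$ modulo $x^{m+d'+d''}$, then $u$ has coefficients in $W'$ modulo $x^{m+d'}$, and so $u=0$ modulo $x^m$. We may therefore pass to the quotients of a finite filtration. Using the filtration $y^iW$, whose quotients are finitely presented, we may assume $y=0$.

A presentation of $W$ involves only finitely many variables. Hence $W=W_0\otimes_{L_s}L$, where $W_0$ is finitely generated over the Noetherian ring $L_s=\Z[t_1,\dots,t_s]$. The module $W_0$ has a finite filtration with quotients $L_s/\mathfrak p$, with $\mathfrak p$ prime, and $L$ is free over $L_s$. So we may assume that $W$ is the integral domain
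$$
(L_s/\mathfrak p)[t_{s+1},t_{s+2},\dots].
$$
It now suffices to show that $[k](x)\neq0$ in $W[[x]]$, for then $d$ may be taken to be its order.

Over a domain, a composite of nonzero series without constant term is nonzero. So we may assume that $k=p$ is prime. Since $[p](x)=px+\cdots$, we may also assume that $W$ has characteristic $p$. By Lazard's theorem \cite[Appendix A2]{Ra}, the coefficient of $x^{p^i}$ in $[p](x)$ is, modulo $p$, a unit times $t_{p^i-1}$ plus a polynomial in the earlier variables. This is nonzero in $W$ once $p^i-1>s$.
\end{proof}

\section{Atiyah--Bott in Real bordism}

Let $\Gamma$ be a compact Lie group with a homomorphism $\eps:\Gamma\to\{\pm1\}=C_2$, and let $G$ be its kernel. We need not assume that $\eps$ is onto or split. A \emph{Real $\Gamma$-bundle} is a complex vector bundle on which $\gamma\in\Gamma$ acts linearly if $\eps(\gamma)=1$ and antilinearly otherwise. Compact manifolds may have boundary.

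Choose a faithful Real representation $V$ of $\Gamma$, for instance by complexifying a faithful real representation. Let $E_N$ be the manifold of isometric embeddings $V\to\C^N$, where $\Gamma$ acts on $\C^N$ through $\eps$ by conjugation. Then $G$ acts freely on $E_N$. If $H\subset\Gamma$ and $H\cap G=1$, the $H$-fixed set of $\bigcup E_N$ is an infinite real or complex Stiefel manifold, hence contractible. For a $\Gamma$-space $Z$, define the $C_2$-space
$$
Z_{[N]}=(Z\times E_N)\times_\Gamma C_2 .
$$
When $\eps$ is onto, this is $(Z\times E_N)/G$. Real $\Gamma$-bundles over $Z$ descend to Real bundles over $Z_{[N]}$.

For a finite $C_2$-spectrum $Y$, let $\cR^\star_\Gamma(Z;Y)$ be the tower of groups $R^\star(Z_{[N]+}\wedge Y)$, and similarly for pairs. In each degree we regard it as a pro-abelian group. These form an abelian category in which levelwise exact sequences are exact. A levelwise map is \emph{pro-injective} if for each $N$ there is an $N'\ge N$ such that its kernel at level $N'$ maps to zero at level $N$. \emph{Pro-surjective} is defined in the same way with cokernels.

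We note two properties of this construction. First, $\cR_\Gamma^\star(\Gamma\times_{\Gamma'}Z;Y)=\cR^\star_{\Gamma'}(Z;Y)$ for a closed subgroup $\Gamma'$. Second, let $Z$ be a compact $\Gamma$-manifold. Then we may replace $Z\times E_N$ by any increasing sequence of compact $\Gamma$-manifolds $A_N$ over $Z$ on which $G$ acts freely, provided that $\bigcup A_N\to Z$ is a weak equivalence on $H$-fixed sets whenever $H\cap G=1$. Indeed, the two unions are $\Gamma$-homotopy equivalent, compatibly with the maps to $Z$, by the equivariant Whitehead theorem. By compactness, the equivalences and homotopies carry each stage into a finite stage. So the two towers are isomorphic as pro-groups, compatibly with Euler classes.

The following is a Real analogue of the stable Atiyah--Bott lemma of \cite[\S3]{PT}.

\begin{lemma}\label{AB}
Let $S\subset G$ be a circle such that $\gamma s\gamma^{-1}=s^{\eps(\gamma)}$ for $\gamma\in\Gamma$ and $s\in S$. Let $Z$ be a compact $\Gamma$-manifold on which $S$ acts trivially, and let $\nu$ be a Real $\Gamma$-bundle over $Z$ with $\nu^S=0$. Then multiplication by $e(\nu)$ is pro-injective on $\cR^\star_\Gamma(Z;Y)$ for every finite $Y$.
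\end{lemma}

\begin{proof}
We may assume that $\Gamma$ permutes the components of $Z$ transitively. The hypothesis on $S$ makes the weight bundles $\nu_k\subset\nu$ and the weight spaces $V_k\subset V$ invariant under $\Gamma$. Pull back to the fibre product of the flag bundles of the $\nu_k$ and the projective spaces of the nonzero $V_k$. By the projective bundle theorem, this is injective at each level, and $S$ still acts trivially on the base.

After this pullback $\nu$ is a sum of line bundles. Since a composite of pro-injective maps is pro-injective, we may assume that $\nu$ is a line bundle, of weight $k\ne0$. The weights of $V$ have greatest common divisor one, because $V$ is faithful. Hence a tensor product of powers of tautological bundles is a Real $\Gamma$-line bundle $\lambda$ of weight one. Write $\nu=\lambda^k\otimes\eta$, where $S$ acts trivially on $\eta$.

Let $\bar\Gamma=\Gamma/S$, and let $\bar E_N$ be the corresponding Stiefel manifolds. Put
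$$
A_N=S(\lambda\otimes\C^{N+1})\times\bar E_N,\qquad B_N=(Z\times\bar E_N)\times_{\bar\Gamma}C_2 ,
$$
where $S(\cdot)$ denotes the unit sphere bundle. The group $G$ acts freely on $A_N$. If $H\cap G=1$, then $(\bigcup A_N)^H\to Z^H$ is a bundle with contractible fibres. So we may compute with the $A_N$. Since $S(\lambda\otimes\C^{N+1})/S=Z\times\C P^N$, we have
$$
A_N\times_\Gamma C_2=B_N\times\C P^N .
$$
Here $\lambda$ descends to $\mathcal O(1)$, and $\eta$ descends to a Real line bundle on $B_N$. The Euler class $y$ of the latter is nilpotent, because finitely many invariant open sets of $B_N$ carry nowhere zero invariant sections and cover $B_N$.

Fix $j$ and $N$, and put $W=W^j(B_{N+}\wedge Y)$. For every $m$,
$$
W^j\big((B_N\times\C P^m)_+\wedge Y\big)=W[x]/(x^{m+1}),
$$
and $e(\nu)$ acts as $[k](x)+_Ly$. By Proposition~\ref{coh}, Lemma~\ref{alg} applies and gives a constant $d$. A class on $B_{N+d}\times\C P^{N+d}$ killed by $e(\nu)$ restricts to such a class on $B_N\times\C P^{N+d}$. It therefore vanishes on $B_N\times\C P^N$.
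\end{proof}

\section{The equivariant splitting}\label{split}

In this section and the next, $\Gamma=T\rtimes C_2$, and $M$ is compact but possibly disconnected. We compute with $(S^{2N+1})^n$ in place of $E_N$, and write $R^\star_T(Z;Y)=R^\star(Z_{T+}\wedge Y)$. If the tower $\cR^\star_\Gamma(Z;Y)$ is Mittag-Leffler in every degree, then $R_T^\star(Z;Y)$ is its limit, by the Milnor sequence. In that case a pro-injective Euler class is injective on $R_T^\star(Z;Y)$. This applies when $T$ acts trivially on $Z$, since the maps in the tower are then onto.

Choose a circle $S\subset T$ with $M^S=M^T$. Its moment map, which we take to be $\sigma$-invariant, is a $\Gamma$-invariant Morse--Bott function. Order the $F_i$ by increasing critical value. Up to $\Gamma$-homotopy equivalence, $M$ has a filtration
$$
\emptyset=M_{\le0}\subset\dots\subset M_{\le\ell}=M,\qquad M_{\le i}=M_{\le i-1}\cup D(\nu_i),
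$$
where $D(\nu_i)$ is the negative disc bundle of $F_i$. The bundle $\nu_i$ is a Real $\Gamma$-bundle of rank $k_i$ with $\nu_i^S=0$. Let $\tau_i$ be its Thom class, regarded as a class on $(M_{\le i},M_{\le i-1})$ or on $M_{\le i}$.

\begin{lemma}\label{perf}
For every finite $Y$, the sequence
$$
0\to R_T^{\star-k_i\rho}(F_i;Y)\xrightarrow{\ \tau_i\ }R_T^\star(M_{\le i};Y)\to R^\star_T(M_{\le i-1};Y)\to0
$$
is exact. A class on $M_{\le i}$ that vanishes on $F_1,\dots,F_{i-1}$ has the form $\tau_ib$, and is zero if it also vanishes on $F_i$.
\end{lemma}

\begin{proof}
The class $\tau_ib$ restricts on $F_i$ to $e(\nu_i)b$, and $e(\nu_i)$ is injective by Lemma~\ref{AB}. So the long exact sequence of the pair breaks into short ones. The second assertion follows by induction on $i$.
\end{proof}

For a subtorus $H$, the same proof applies to the filtration $M^H_{\le i}$ of $M^H$, whose bundles are the $\nu_i^H$.

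\begin{proof}[Proof of Theorem~\ref{A}]
Let $Y_i$ be the Spanier--Whitehead dual of $F_{i+}$, and let $c_i\in R^0(F_{i+}\wedge Y_i)$ be the evaluation class. By Lemma~\ref{perf}, $\tau_ic_i$ extends from $M_{\le i}$ to a class $u_i\in R_T^{k_i\rho}(M;Y_i)$. By duality, $u_i$ is a stable map $M_{T+}\to\Sigma^{k_i\rho}R\wedge F_{i+}$. Together with the projection $M_T\to BT=(\C P^\infty)^n$, it gives
$$
U_i:M_{T+}\to\Sigma^{k_i\rho}R\wedge(F_i\times BT)_+ .
$$
For any $R$-module $h$, composition with $U_i$ and with the action $R\wedge h\to h$ defines
$$
U_i^*:h^{\star-k_i\rho}(F_i)[[x_1,\dots,x_n]]=h^{\star-k_i\rho}(F_i\times BT)\to h_T^\star(M).
$$
This map is natural in $h$ and linear over $R^\star(BT)$. By the choice of $c_i$, the restriction of $U_i^*b$ to $M_{\le i}$ is $\tau_ib$.

Suppose that the sum of $U_1^*,\dots,U_{i-1}^*$ becomes an isomorphism after restriction to $M_{\le i-1}$. Then $h_T^\star(M_{\le i})\to h_T^\star(M_{\le i-1})$ is onto in every degree. Its kernel is therefore the isomorphic image of $h_T^{\star-k_i\rho}(F_i)$ under $\tau_i$. So the sum of $U_1^*,\dots,U_i^*$ becomes an isomorphism after restriction to $M_{\le i}$. By induction we obtain the first isomorphism of the theorem.

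The same induction, with the $u_i$ restricted to the fibre $M\subset M_T$, gives $h^\star(M)\cong\bigoplus_ih^{\star-k_i\rho}(F_i)$. The remaining assertions follow.
\end{proof}

To recover \eqref{bgh}, observe that a fixed point of $M_T$ is represented by a pair $z$ with $\sigma z=tz$ for some $t\in T$. If $s^2=t$, then $sz$ is fixed by $\sigma$. Thus $(M_T)^\sigma$ is the Borel construction of the $\TR$-space $X$, and $\bH_T^{j+m\rho}(M)=H^{j+m}_{\TR}(X)$.

\section{Chang--Skjelbred and GKM with arbitrary weights}

We follow the Morse-theoretic argument of Tolman and Weitsman \cite{TW}. It requires the Euler classes belonging to different directions to be coprime, and this is a second consequence of Lemma~\ref{AB}. Write $\nu_i=\bigoplus_H\nu_i^H$, where $H$ runs over the subtori of codimension one.

\begin{lemma}\label{coprime}
A class in $R_T^\star(F_i)$ that is divisible by every $e(\nu_i^H)$ is divisible by $e(\nu_i)$.
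\end{lemma}

\begin{proof}
Let $Z$ be the sphere bundle of $\nu_i^H$. By Lemma~\ref{AB} and the Gysin sequence, the tower of $Z$ is a pro-quotient of the tower of $F_i$. The maps in the latter are onto, so the former is Mittag-Leffler.

If $H'\ne H$, some circle in $H$ fixes no nonzero vector of $\nu_i^{H'}$. This circle acts trivially on $Z$. By Lemma~\ref{AB}, $e(\nu_i^{H'})$ is injective on $R_T^\star(Z)$, and hence on the submodule $R^\star_T(F_i)/e(\nu_i^H)R^\star_T(F_i)$. So a class divisible by $e(\nu_i^H)$ remains so after division by $e(\nu_i^{H'})$. We may thus divide by the factors of $e(\nu_i)$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Injectivity is part of Lemma~\ref{perf}, and $\Lambda$ clearly lies in the intersection. Let $v$ lie in the intersection, and suppose that it vanishes on $F_1,\dots,F_{i-1}$. Lemma~\ref{perf} for $M^H$ shows that $v|_{F_i}$ is divisible by $e(\nu_i^H)$, for every $H$. By Lemma~\ref{coprime}, $v|_{F_i}=e(\nu_i)b$ for some $b$. Extend $\tau_ib$ to $M$ and subtract its restriction from $v$. The result lies in the intersection and vanishes on $F_1,\dots,F_i$. By induction, $v\in\Lambda$.

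For the last assertion, apply Theorem~\ref{A} to $R$ and to $\bH$. Modulo $I^m$, it identifies the ring homomorphism $\theta$ with the coefficientwise map
$$
R^\star(M)[x_1,\dots,x_n]/I^m\to H^*(X)[x_1,\dots,x_n]/I^m.
$$
Since $a-1\in\mathfrak m$, fact (R3) and Thom's theorem give
$$
R^\star(M)/\mathfrak mR^\star(M)=MO^*(X)\otimes_{MO^*(pt)}\Zt=H^*(X).\qedhere
$$
\end{proof}

For a weight $\alpha=(\alpha_1,\dots,\alpha_n)$, put $e(\alpha)=[\alpha_1](x_1)+_L\dots+_L[\alpha_n](x_n)$.

\begin{cor}\label{gkm}
Suppose that $M^T$ is a finite subset of $X$, and that the weights at each fixed point are pairwise linearly independent. Let $\Lambda_0$ be the ring of maps $f:M^T\to L[[x_1,\dots,x_n]]$ such that $e(\alpha)$ divides $f(p)-f(q)$ whenever $p$ and $q$ are the poles of an invariant sphere of weight $\alpha$. Then
$$
H^*_{\TR}(X)\cong\Lambda_0\otimes_{L[[x_1,\dots,x_n]]}\Zt\,[x_1,\dots,x_n]
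$$
as rings, where $L\to\Zt$ kills the $t_i$.
\end{cor}

\begin{proof}
The components of each $M^H$ are points and $\sigma$-invariant spheres. Consider degrees in $\Z\rho$. By Lemma~\ref{perf}, the image of the cohomology of a sphere at its two poles is generated by $(1,1)$ and $(0,e(\alpha))$. So in these degrees $\Lambda$ is $\Lambda_0$. By the proof of Theorem~\ref{A}, the classes $u_i$ form a basis of $\Lambda_0$ over $L[[x_1,\dots,x_n]]$, and the classes $\theta(u_i)$ form a basis of $H^*_{\TR}(X)$ over $\Zt\,[x_1,\dots,x_n]$.
\end{proof}

\section{Real Kirwan surjectivity}\label{kirwan}

Now let $G$, $\phi$ and $M$ be as in \eqref{compat}, and put $\Gamma=G\rtimes C_2$. Identify $\g$ with $\g^*$ by a $\Gamma$-invariant inner product. Then $\Phi$ is $\Gamma$-equivariant for the action $\gamma\cdot\beta=\eps(\gamma)\mathrm{Ad}_\gamma\beta$. Choose a compatible almost complex structure $J$ that makes $TM$ a Real $\Gamma$-bundle, and use the associated metric. Put $f=|\Phi|^2$, and let $M_{\le c}$ and $X_{\le c}$ be its sublevel sets in $M$ and $X$.

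We use two results of Kirwan \cite{Ki} and Duistermaat--Lerman \cite{Le}; see also \cite[\S3]{BH}.
\begin{enumerate}
\item[(K1)] The function $f$ has finitely many critical values in any bounded interval. The critical points with a given value are mapped by $\Phi$ to finitely many orbits.
\item[(K2)] The downward gradient flow converges. The points whose limit has a given critical value form a submanifold, whose components may differ in dimension. The flow gives a deformation retraction of this submanifold onto its critical set.
\end{enumerate}

\begin{prop}\label{prosurj}
For every regular value $c>0$ of $f$ and every finite $Y$, the restriction $\cR_\Gamma^\star(M_{\le c};Y)\to\cR^\star_\Gamma(M_0;Y)$ is pro-surjective.
\end{prop}

\begin{proof}
For small $c$, the flow retracts $M_{\le c}$ onto $M_0$. So it suffices to cross one critical value $b>0$. Let $M^-\subset M^+$ be sublevel sets just below and just above $b$. Let $\Sigma\subset M^+$ be the compact submanifold of points flowing to critical points of value $b$, and let $\nu$ be its normal bundle. The flow retracts $M^+-\Sigma$ onto $M^-$. Once $\nu$ has a Real structure, the Thom isomorphism identifies the composite
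$$
\cR^\star_\Gamma(M^+,M^-;Y)\to\cR^\star_\Gamma(M^+;Y)\to\cR^\star_\Gamma(\Sigma;Y)
$$
with multiplication by $e(\nu)$. If this is pro-injective, then the connecting maps of the pair vanish as maps of pro-groups, and restriction to $M^-$ is pro-surjective.

Let $\beta$ be the value of $\Phi$ at a critical point with $f=b$. Let $\Gamma_\beta$ be its stabilizer and $T_\beta$ the closure of $\exp(\R\beta)$. A point of $\Phi^{-1}(\beta)$ is critical exactly when it is fixed by $T_\beta$. Put
$$
Z_\beta=\{x\in M^+\mid x\text{ is fixed by }T_\beta,\ \langle\Phi(x),\beta\rangle=|\beta|^2\}.
$$
This is a union of components of $(M^+)^{T_\beta}$, so it is a compact $\Gamma_\beta$-manifold preserved by the flow. On it, $f=b+|\Phi-\beta|^2$. Hence $Z_\beta$ lies in $\Sigma$ and retracts onto the set of critical points with $\Phi=\beta$. Taking one $\beta$ from each $\Gamma$-orbit, we obtain a $\Gamma$-homotopy equivalence
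$$
\coprod_\beta\Gamma\times_{\Gamma_\beta}Z_\beta\to\Sigma .
$$

For $x\in Z_\beta$ we have $(T_xM)^{T_\beta}=T_xZ_\beta\subset T_x\Sigma$, so $T_\beta$ fixes no nonzero vector of $\nu_x$. Choose a circle $S\subset T_\beta$ with the same property. An element $\gamma\in\Gamma_\beta$ satisfies $\mathrm{Ad}_\gamma\beta=\eps(\gamma)\beta$, so it acts on $S$ by $s\mapsto s^{\eps(\gamma)}$. Therefore the complex structure on $\nu|_{Z_\beta}$ in which all weights of $S$ are positive makes it a Real $\Gamma_\beta$-bundle. Transport these structures to $\Sigma$ by the equivalence above. Lemma~\ref{AB}, applied to each $\Gamma_\beta$, shows that $e(\nu)$ is pro-injective.
\end{proof}

This proposition needs no condition on stabilizers, but it does not imply that the real Kirwan map is onto. The level $N'$ in the definition of pro-surjectivity depends on the degree. So to extend a mod 2 class, we must obtain it at all levels from Real bordism classes of one fixed degree. We do this with a class that plays the role of the diagonal, a device familiar from algebraic geometry \cite{ES}.

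\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Step 1: the level set near $X_0$.} Let $x\in X_0$. The stabilizer $G_x$ is preserved by $\phi$, and $G_x^\phi$ is finite. So $\phi$ acts as $-1$ on the Lie algebra of $G_x$, and the identity component of $G_x$ is a torus inverted by $\phi$. Its $2$-torsion lies in $G_x^\phi$, which has odd order. Hence $G_x$ is finite.

Let $U\subset M_0$ be the open set of points with finite stabilizer. It is a $\Gamma$-manifold, and $X_0=U^\sigma$ is a closed manifold. The quotient $T_xU/\g\cdot x$ is the orthogonal complement of $\g\cdot x\oplus J\g\cdot x$ in $T_xM$. These quotients therefore form a Real $\Gamma$-bundle $\mathcal T$ over $U$. Let $r$ be its rank.

\emph{Step 2: a free cover.} The real representation $V^\sigma$ of $K$ is faithful. Let $P$ be the product of $X_0$ with the manifold of complete flags in $V^\sigma$, and let $\pi:P\to X_0$ be the projection. The stabilizer of a flag is a $2$-group, and the stabilizers on $X_0$ have odd order. So $K$ acts freely on $P$, and $Q=P/K$ is a closed manifold. By the projective bundle theorem, integration along the fibre
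$$
\pi_!:H^*(Q)=H^*_K(P)\to H^*_K(X_0)
$$
is onto. It suffices to extend each class $\pi_!u$.

\emph{Step 3: the diagonal.} Let $\sigma$ act trivially on $P$ and $Q$, and consider the $C_2$-map
$$
j_N:(P\times E_N)/K\to U_{[N]}\times Q,\qquad[p,z]\mapsto([\pi(p),z],[p]).
$$
This is a map of bundles over $Q$. On the fibre over $[p]$ it is $z\mapsto[\pi(p),z]$, which is an immersion with normal space $\mathcal T_{\pi(p)}$. So $j_N$ is an immersion of a closed manifold, with a Real normal bundle of rank $r$. As $U$ is open in $M_0$, the Pontryagin--Thom construction gives a class
$$
\delta_N=j_{N!}(1)\in R^{r\rho}\big((M_0)_{[N]}\times Q\big),
$$
whose degree does not depend on $N$.

For a $K$-space $Z$, write $Z_{\langle N\rangle}=(Z\times E_N^\sigma)/K$. The $E_N^\sigma$ are real Stiefel manifolds, so $H^i(Z_{\langle N\rangle})=H_K^i(Z)$ once $N$ is large compared with $i$. Since $G$ acts freely on $E_N$, the space $(X_0)_{\langle N\rangle}$ is a union of components of the fixed set of $U_{[N]}$. The fixed set of the source of $j_N$ is $P_{\langle N\rangle}$. As $\theta$ preserves Gysin maps, the restriction of $\theta(\delta_N)$ to $(X_0)_{\langle N\rangle}\times Q$ is Poincar\'e dual to the map $P_{\langle N\rangle}\to(X_0)_{\langle N\rangle}\times Q$. By the projection formula,
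\begin{equation}\label{diag}
\int_Q\theta(\delta_N)\,u=\pi_!u\quad\text{in }H^*\big((X_0)_{\langle N\rangle}\big),\qquad u\in H^*(Q).
\end{equation}

\emph{Step 4: extension.} Let $\pi_!u$ have degree $i$. Fix a regular value $c>0$, and fix $N$ large compared with $i$. Apply Proposition~\ref{prosurj} in degree $r\rho$, with $Y=Q_+$. For some $N'\geq N$, the restriction of $\delta_{N'}$ to level $N$ extends to a class $\tilde\delta$ on $(M_{\le c})_{[N]}\times Q$. Pull $\theta(\tilde\delta)$ back to $(X_{\le c})_{\langle N\rangle}\times Q$. By \eqref{diag} at level $N'$, the class
$$
\int_Q\theta(\tilde\delta)\,u\in H^i\big((X_{\le c})_{\langle N\rangle}\big)=H^i_K(X_{\le c})
$$
restricts to $\pi_!u$.

The extensions of $\pi_!u$ to $X_{\le c}$ thus form a nonempty finite set for every regular $c$. So we can choose them compatibly along a sequence $c\to\infty$. By the Milnor sequence, a compatible family comes from $H^i_K(X)$.
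\end{proof}

\section{Necessity of the hypotheses}\label{sharp}

\begin{proof}[Proof of Theorem~\ref{D}]
Sufficiency is Theorem~\ref{C}. For necessity we allow $M$ to be disconnected. Suppose there is an example in which the real Kirwan map is onto but $\TR$ does not act freely on $X_0$. Choose one in which the largest order of a stabilizer in $T$ of a point of $X_0$ is as small as possible.

Pick $s\ne1$ in $\TR$ with $X_0^s\neq\emptyset$. Write $\TR=\langle s\rangle\times B$, and let $w\in H^1(B\TR)$ be the linear form with kernel $B$. Let $C$ be the cokernel of $H^*_B(X^s)\to H^*_B(X_0^s)$. Then the cokernel of $H^*_{\TR}(X^s)\to H^*_{\TR}(X_0^s)$ is $C[w]$. By the localization theorem \cite{AP}, restriction to $s$-fixed sets becomes an isomorphism after inverting the linear forms that are nonzero on $s$. So $C[w]$ vanishes after this localization. These forms are monic in $w$, hence injective on $C[w]$. Therefore $C=0$.

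The torus $T'=T/\langle s\rangle$ acts on $M^s$ with moment map $\Phi$ and real locus $X^s$. The group $B$ embeds in $T'_\R$ as the kernel of a nonzero linear form $w'$. For a $T'_\R$-space $Z$, the Gysin sequence shows that $H^*_{T'_\R}(Z)\to H^*_B(Z)$ is onto exactly when $w'$ is injective on $H^*_{T'_\R}(Z)$. In that case the target is the quotient by $w'$.

This condition holds for $Z=X^s$, by \eqref{bgh}. Since $C=0$, the composite $H^*_{T'_\R}(X^s)\to H^*_B(X_0^s)$ is onto. It factors through $H^*_{T'_\R}(X_0^s)$, so the condition also holds for $Z=X_0^s$.

It follows that the real Kirwan map of $(M^s,T')$ is onto modulo $w'$, and hence onto, by induction on degree. It also follows that $H^*_{T'_\R}(X_0^s)$ is nonzero in arbitrarily high degrees, so $T'_\R$ does not act freely on $X_0^s$. But the orders of the stabilizers on $X_0^s$ have been halved. This contradicts the choice of example.
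\end{proof}

For general $(G,\phi)$ the condition on stabilizers is not necessary. For instance, if $\phi$ is the identity, then $X_0=X$.

We finish by deciding when formality itself extends from tori to $(G,\phi)$. Let $A\subset G$ be maximal among the tori inverted by $\phi$, and let $A_\R\subset K$ be its $2$-torsion. Baird and Heydari \cite{BH} prove formality under a sufficient condition of the following kind. The point of the proposition is the converse.

\begin{prop}
The map $H^*_K(X)\to H^*(X)$ is onto for every compact $M$ satisfying \eqref{compat} if and only if $H^*(BA_\R)\to H^*(K/A_\R)$ is onto.
\end{prop}

\begin{proof}
Suppose the second map is onto. By the Leray--Hirsch theorem, the image of $H^*_K(X)$ generates $H^*_{A_\R}(X)$ over $H^*(BA_\R)$. So these two rings have the same image in $H^*(X)$. By \eqref{bgh} for the torus $A$, that image is all of $H^*(X)$.

Conversely, extend $\phi$ antiholomorphically to $G_\C$. The resulting real form has an Iwasawa decomposition $K\exp(i\mathfrak a)\mathcal N$, where $\mathfrak a$ is the Lie algebra of $A$. The algebraic subgroup $A_\C\mathcal N_\C$ is defined over $\R$, and its real points are $A_\R\exp(i\mathfrak a)\mathcal N$. Hence $K/A_\R$ is a compact open subset of the real points of $G_\C/A_\C\mathcal N_\C$.

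By Chevalley's theorem and equivariant resolution of singularities \cite{Ko}, this homogeneous space is an open orbit in a smooth projective variety $M$ with a linearized $G_\C$-action, all defined over $\R$. A Fubini--Study form built from a $\Gamma$-invariant metric makes $M$ a Hamiltonian $G$-manifold satisfying \eqref{compat}. Now $K/A_\R$ is a union of components of $X$, and $H^*_K(K/A_\R)=H^*(BA_\R)$. So if the first map is onto for this $M$, the second map is onto.
\end{proof}

\end{document}
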